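\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\www}{\widetilde}
\newcommand{\oooo}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Stab}{Stab}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title[$\mu$-constant monodromy groups of homogeneous singularities]
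{$\mu$-constant monodromy groups and moduli spaces of marked
singularities, for the homogeneous and some quasihomogeneous
singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The $\mu$-constant monodromy group $G^{mar}$ of an isolated hypersurface
singularity is a subgroup of the group $G_\Z$ of automorphisms of the
Seifert form. Its index is the number of components of the moduli space
$M_\mu^{mar}$ of marked singularities. Gau{\ss} and Hertling determined it
in modality at most two. Here it is determined for all homogeneous
singularities of degree at least three in at least three variables.
Depending on a parity, $G^{mar}$ is the stabilizer of an orientation or of a
quadratic form modulo 2. The space $M_\mu^{mar}$ is connected only for the
cones over plane cubics, plane quartics and cubic surfaces. In all other
cases it has finitely many components, and they are counted.
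The proof rests on an exact description of a reflection group inside
$G^{mar}$ for a large class of quasihomogeneous singularities $g+x_0^d$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{c1}

\noindent
A {\it singularity} in this paper is a holomorphic germ
$f:(\C^{n+1},0)\to(\C,0)$ with an isolated critical point.
It has a Milnor lattice $Ml(f)$ with a monodromy $M_h$ and a Seifert form
$L$. Put $G_\Z:=\Aut(Ml(f),L)$. The monodromies of the $\mu$-constant
families through $f$ generate a subgroup $G^{smar}\subset G_\Z$, and
$G^{mar}:=\{\pm\id\}\cdot G^{smar}$. Hertling \cite{He11} introduced these
groups together with a moduli space $M_\mu^{mar}$ of marked singularities.
Its components correspond to the cosets in $G_\Z/G^{mar}$
\cite[theorem 4.4]{He11}.

\begin{conjecture}\label{t1.1}\cite[conjecture 3.2 (a)]{He11}
$G^{mar}=G_\Z$, so that $M_\mu^{mar}$ has only one component.
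\end{conjecture}

Gau{\ss} and Hertling \cite{GH17} completed its proof for the singularities
of modality $\leq1$ and the exceptional bimodal singularities. One of their
cases is the cone $\www E_6$ over a smooth plane cubic.
In \cite{GH18} they settled the other bimodal singularities. There the
conjecture fails for eight subseries, which contain no quasihomogeneous
singularities and for which $M_\mu^{mar}$ has infinitely many components.
They ask how $G^{mar}$ can be controlled in general.
In higher modality the conjecture is known for the Brieskorn--Pham
singularities with pairwise coprime exponents \cite[theorem 3.3]{He11},
where $G_\Z$ is finite.

This paper answers the question for the cones over all smooth projective
hypersurfaces of positive dimension and degree $d\geq3$.
Two invariants enter. If $(n+1)d$ is even, $L$ is symmetric on the
eigenspace of $M_h$ with eigenvalue $(-1)^{n+1}$. Normalize the sign of $L$
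so that it is $1$ on vanishing cycles. Let $\theta:G_\Z\to\{\pm1\}$ be the
action on the orientation of the maximal negative definite subspaces of this
eigenspace. If $(n+1)d$ is odd, then $Ml(f)/(2,M_h-\id)Ml(f)$ is a symplectic
space over $\F_2$ of dimension
$$2b=\frac{(d-1)^{n+1}-(d-1)}{d},$$
and it carries a natural quadratic form $q$ (lemma \ref{t6.2}).

\begin{theorem}\label{t1.2}
Let $f$ be a homogeneous singularity of degree $d\geq3$ in $n+1\geq3$
variables.

(a) If $(n+1)d$ is even, then $G^{mar}=\ker\theta$. The space $M_\mu^{mar}$
is connected for $(n,d)=(2,4)$ and $(3,3)$. Otherwise it has two components.

(b) If $(n+1)d$ is odd, then $G^{mar}=\Stab_{G_\Z}(q)$. The number of
components of $M_\mu^{mar}$ is
$$2^{b-1}(2^b+1)\ \textup{ if }d\equiv\pm1\bmod 8,\qquad
2^{b-1}(2^b-1)\ \textup{ if }d\equiv\pm3\bmod 8.$$
\end{theorem}

So conjecture \ref{t1.1} holds here precisely for
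$(n,d)=(2,3),(2,4),(3,3)$. There are $2016$ components for plane quintics
and $496$ for cubic threefolds.

Most of the proof works for $f=g(x_1,\dots,x_n)+x_0^d$, where $g$ is
quasihomogeneous with weights in $\frac1d\Z$ and deforms to $E_{12}$.
If $3\nmid d$, a deformation to $Z_{11}$ suffices.
Each vanishing cycle of $g$ gives a reflection in $G^{smar}(f)$.
Theorem \ref{t5.1} describes the group generated by these reflections
exactly, and theorem \ref{t4.1} shows that $M_\mu^{mar}(f)$ has finitely
many components. Homogeneous curve singularities and the Torelli type
conjectures of \cite{He11} are not treated.

The closest earlier results concern single eigenspaces of $M_h$. For the
eigenvalues $\pm1$ the groups are those of Ebeling \cite{Eb84}, Janssen
\cite{Ja} and Beauville \cite{Be}, and $\theta$ and $q$ come from there.
The other eigenspaces belong to cyclic covers of $\P^n$. Their reflections
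go back to Pham \cite{Ph} and Givental \cite{Gi}, and Carlson and Toledo
\cite{CT} proved Zariski density results. Three cases lead to ball quotients
\cite{ACT02,ACT11,Ko}. The Milnor lattice ties all eigenspaces together by
congruences (compare \cite{Lo}), so we work over the group ring
$\Z[t]/(t^d-1)$. Two methods are borrowed. Finite index is obtained from
unipotent elements, as in Venkataramana's work on covers of $\P^1$
\cite{Ve14}. The exact group is then found prime by prime with the congruence
subgroup property, as in Kneser's work on orthogonal groups \cite{Kn}.

Section \ref{c2} collects the cited results. Section \ref{c3} constructs the
reflections. The sections \ref{c4} and \ref{c5} determine the group which
they generate. Section \ref{c6} proves theorem \ref{t1.2} up to three small
cases, which are the subject of section \ref{c7}.

\section{Review on Milnor lattices and on arithmetic groups}\label{c2}

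\noindent
The conventions are those of \cite[section 2]{GH17}. For a singularity in
$n+1$ variables put $L^+:=(-1)^{(n+1)(n+2)/2}L$. This form is unimodular, and
\begin{equation}\label{2.1}
L^+(M_ha,b)=(-1)^{n+1}L^+(b,a).
\end{equation}
{\it Vanishing cycles} are the members of distinguished bases. A
distinguished basis $(v_i)$ with Stokes matrix $S$ satisfies
$L^+(v_i,v_i)=1$, and $L^+(v_i,v_j)=0$ and $L^+(v_j,v_i)=S_{ij}$ for $i<j$.
For a sum of singularities in separate variables, $Ml$, $M_h$ and $L^+$ are
the tensor products.

We say that $g$ {\it deforms to} a singularity type if some member of its
$\mu$-homotopy class has arbitrarily small deformations with a critical point
of that type, up to stabilization. Then a distinguished basis of that type
extends to one of $g$.

\begin{theorem}\label{t2.1}
Let $g$ be a singularity.

(a) \cite{AGV} For every prime $p$, each Coxeter--Dynkin diagram of $g$
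stays connected if the edges with $p\mid S_{ij}$ are removed.

(b) \cite{Ga,Eb81,Eb99} Suppose that $g$ deforms to $E_{12}$ or $Z_{11}$, and
put $l=6$ respectively $l=4$. Then some distinguished basis has members
$v_1,\dots,v_l$ which form a chain of type $A_l$, and later members
$v_\alpha,v_\beta,v_\gamma$, in this order, with
$$S_{1\alpha}=S_{1\beta}=S_{\beta\gamma}=-1,\qquad S_{\alpha\beta}=2,$$
and with no other edges between these $l+3$ vertices.

(c) \cite{Eb84} In the situation of (b), let $\Lambda_g$ be the quotient of
$Ml(g)$ by the radical of the form $L^+(v,w)+L^+(w,v)$. The reflections in the
vanishing cycles generate a subgroup of finite index of $O(\Lambda_g)$.
\end{theorem}

Part (a) holds because the Picard--Lefschetz transformations would preserve
the span of a component in $Ml(g)/p$, whereas they permute the vanishing
cycles transitively up to sign. The diagram in (b) is a part of the diagram
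$T_{732}$ or $T_{542}$ in \cite[example 2.3]{GH17}, together with the one
additional vertex $v_\gamma$ of the exceptional singularity.
The lattice $\Lambda_g$ contains a sublattice of signature $(10,2)$ or
$(9,2)$, so its Witt index over $\Q$ is at least 2.

\begin{theorem}\label{t2.2}
Let $k$ be a totally real number field. Let $G$ be a symplectic group over
$k$, or the special unitary group of an isotropic hermitian form over a CM
extension of $k$, or the spin group of a quadratic form over $k$ of dimension
$\geq5$ and Witt index $\geq2$. Suppose that the sum of the ranks of $G$ at
the real places is $\geq2$.

(a) (Tits, Vaserstein, Raghunathan, Venkataramana; see \cite{Ve94} and
\cite[section 2]{Ve14}) Arithmetic subgroups of the unipotent radicals of two
opposite proper parabolic $k$-subgroups, contained in a common arithmetic
group, generate an arithmetic subgroup of $G(k)$.

(b) \cite{Ma} An infinite normal subgroup of an arithmetic subgroup has
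finite index.

(c) \cite{Ra,PR} Every arithmetic subgroup of $G(k)$ is a congruence
subgroup.
\end{theorem}

For (c), the congruence kernel is central by \cite{Ra}. It is then trivial by
\cite{PR}, because $G$ is not topologically simply connected at a real place.

\begin{theorem}\label{t2.3}\cite{Me}
For $b\geq2$, the principal congruence subgroup $\Gamma(d)\subset
Sp(2b,\Z)$ is the normal closure of the $d$-th power of the transvection
along a primitive vector.
\end{theorem}

\section{Reflections in $G^{smar}$ for the singularities $g+x_0^d$}\label{c3}

\noindent
Let $g\in\C[x_1,\dots,x_n]$, $n\geq2$, be a quasihomogeneous singularity of
degree 1 with weights $w_i\in(0,\frac12]$ and $\mu(g)\geq2$. Let $d\geq3$ be
an integer with $dw_i\in\Z$ for all $i$. Put
$$f:=g+x_0^d,\qquad H:=Ml(f),\qquad R:=\Z[t]/(t^d-1),$$
$$N:=1+t+\dots+t^{d-1},\qquad u:=(-1)^{n+1}t^{-1}.$$
The ring $R$ has the involution $\bar t=t^{-1}$, and it acts on $H$ by
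$t=M_h$. The form
$$\la a,b\ra:=\sum_{j=0}^{d-1}L^+(M_h^{-j}a,b)\,t^j$$
is linear in $a$ and semilinear in $b$. By \eqref{2.1},
$\la b,a\ra=u\,\oooo{\la a,b\ra}$. As $L^+$ is unimodular,
$b\mapsto\la\cdot,b\ra$ is a bijection $H\to\Hom_R(H,R)$. The group $G_\Z$
is the group of $R$-linear isometries of $H$.

The lattice $Ml(x_0^d)$ is generated under its monodromy $t_0$ by a vanishing
cycle $\delta_0$, and
\begin{equation}\label{3.1}
L^+(t_0^j\delta_0,\delta_0)=1,\ -1,\ 0\quad\textup{for }j=0,\ j=1,\ 1<j<d.
\end{equation}
Put $F:=Ml(g)\otimes_\Z R$. The $R$-linear map $F\to H$ with
$v\mapsto v\otimes\delta_0$ is surjective. We denote elements of $F$ and
their images by the same letters. Extend the form $L^+_g$ of $g$
sesquilinearly to $F$. Then \eqref{2.1} and \eqref{3.1} give
\begin{equation}\label{3.2}
\la a,b\ra=L_g^+(a,b)+u\,\oooo{L^+_g(b,a)}\qquad\textup{for }a,b\in F.
\end{equation}
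Put $\Lambda:=\{x-u\bar x\,|\,x\in R\}$ and
$Q(a):=L_g^+(a,a)\in R/\Lambda$. Then
\begin{equation}\label{3.3}
\begin{split}
&Q(xa)=x\bar xQ(a),\qquad Q(a+b)=Q(a)+Q(b)+\la a,b\ra,\\
&\la a,a\ra=c+u\bar c\quad\textup{for }c\in Q(a).
\end{split}
\end{equation}
A module with such data $\la\,,\ra$ and $Q$ is a {\it quadratic module}.
Its isometries are required to respect $Q$. If $Q(a)=1$, the {\it reflection}
$$r_a(x):=x-\la x,a\ra a,\qquad r_a^{-1}(x)=x-\bar u\la x,a\ra a,$$
is an isometry with $r_a(a)=-ua$.

Write $H_\Q=\bigoplus_mV_m$, where the eigenvalues of $u$ on $V_m$ have order
$m$. Then $V_m$ is a vector space over $K_m:=\Q(e^{2\pi i/m})$ with a
nondegenerate form. The form is symmetric for $m=1$, alternating for $m=2$,
and a multiple of a hermitian form for $m\geq3$.

\begin{definition}\label{t3.1}
(a) $\Gamma\subset G_\Z$ is the group generated by the reflections $r_v$ for
all vanishing cycles $v$ of $g$.

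(b) $\theta(\psi)$ is the sign of the spinor norm of $\psi\in G_\Z$ on $V_1$.
Here the orthogonal reflection along $a$ has spinor norm $\la a,a\ra/2$.
If $V_1=0$ then $\theta=1$.
\end{definition}

This $\theta$ is the orientation character in the introduction, and
$\theta(\Gamma)=1$.

\begin{theorem}\label{t3.2}
$\Gamma\subset G^{smar}(f)$.
\end{theorem}

This is the Picard--Lefschetz formula of \cite{Ph,Gi,CT}. We give a proof,
because the formula is needed on the whole lattice $H$ and in terms of
$L$.

\medskip
{\bf Proof:}
Let $\ell=\sum\ell_iy_i$ be a small generic linear form. Then $g+\ell$ is a
morsification of $g$. Consider
\begin{equation}\label{3.4}
f_{\ell,c}:=g(x)+\sum_i\ell_ix_ix_0^{d-dw_i}-cx_0^d
=x_0^d\big((g+\ell)(y)-c\big),
\end{equation}
where $y_i=x_i/x_0^{dw_i}$. This polynomial is quasihomogeneous. Its
singularity is isolated if and only if $c$ is not a critical value of
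$g+\ell$. So we obtain a $\mu$-constant family through $f=f_{0,-1}$.
The part $x_0\neq0$ of the Milnor fiber $f_{\ell,c}^{-1}(1)$ is the cyclic
$d$-fold cover of $\C^n-(g+\ell)^{-1}(c)$, and $M_h$ is a deck
transformation.

Let the vanishing cycle $v$ be given by a path from a critical value $c_1$
to $c=-1$. Start at $c_1$, follow the path, circle around $c$ and return.
The vanishing spheres over this loop sweep out an $n$-sphere, which lifts to
the cover. For $\ell\to0$ the loop can be deformed to the circle $|z+1|=1$.
The lift then becomes the cycle swept out by $v$ in the fibers
$g(x)=1-x_0^d$, while $x_0$ runs along the arc between two consecutive
$d$-th roots of unity. This is the Thom--Sebastiani cycle. So, with a
suitable identification of the fiber over $-1$ with the Milnor fiber of $g$,
a lift has the class $\pm v\otimes\delta_0$, which is $\pm v$ in our
notation. In particular all of $H$ comes from the part $x_0\neq0$.

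Now move $c$ along the path, around $c_1$ and back. Let $r\in G^{smar}$ be
the monodromy. Choose a small ball $B$ around the critical point with
coordinates in which $g+\ell=c_1+\sum z_i^2$. Outside $B$, the map $g+\ell$
is a trivial fibration near $c_1$, because $\ell$ has lower weight than $g$.
So $r-\id$ takes values in the image of the $n$-th homology of the cover of
$B-(g+\ell)^{-1}(c)$. The latter space retracts to the sphere above, with its
two poles identified. Hence $(r-\id)H\subset Rv$. Over $B$ the monodromy is
induced by $(x_0,z)\mapsto(e^{-2\pi i/d}x_0,-z)$, and $z\mapsto-z$ has degree
$(-1)^n$ on the sphere. Therefore $r(v)=-uv$, after inverting $r$ if
necessary.

On $V_m$ with $m\neq2$ one has $\la v,v\ra=1+u\neq0$, so $r=r_v$ there.
Suppose $V_2\neq0$. On $V_2$ one has $r(x)=x-k\la x,v\ra v$ for some
$k\in\Q$. It remains to show $k=1$. By theorem \ref{t2.1} (a) and
\eqref{3.2}, there is an $a\in H$ with $\la a,v\ra=1$. Write $r(a)=a-yv$
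with $y\in R$. Then $y-1$ vanishes at all $d$-th roots of unity but one, where
its value is $k-1$. So $k\in1+d\Z$.

The discriminant in the space of all $(\ell,c)$ is an image of $\C^n$, hence
irreducible. So the loops around the different critical values are conjugate.
They all act trivially modulo $k$ on the projection of $H$ to $V_2$. Their
product is the loop $|c|=1$, which acts as $t_0^{\pm1}$. This automorphism has
order dividing $d$ and no eigenvalue 1. By Minkowski's lemma, $|k|\geq3$ is
impossible, and so is $(k,d)=(-2,3)$. Thus $k=1$. \hfill$\Box$

\section{Eichler transformations and finite index}\label{c4}

\noindent
In this and the next section we assume
\begin{equation}\label{4.1}
g\textup{ deforms to }E_{12},\quad\textup{or}\quad
3\nmid d\textup{ and }g\textup{ deforms to }Z_{11}.
\end{equation}

\begin{theorem}\label{t4.1}
$\Gamma$ has finite index in $G_\Z$. So $M_\mu^{mar}(f)$ has finitely many
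components.
\end{theorem}

The proof needs some preparations. In a quadratic module consider $e,v$ with
$Q(e)=0$ and $\la v,e\ra=0$, and let $c\in Q(v)$. The classical
{\it Eichler transformation}
$$E(e,v,c)(x):=x+\la x,e\ra v-\bar u\la x,v\ra e-\bar uc\la x,e\ra e$$
is a unipotent isometry. One checks, for scalars $y$ and isometries $\psi$,
\begin{equation}\label{4.2}
\begin{split}
E(e,v,c)E(e,w,c')&=E(e,v+w,c+c'+\la w,v\ra),\\
E(ye,v,c)&=E(e,\bar yv,y\bar yc),\\
\psi E(e,v,c)\psi^{-1}&=E(\psi e,\psi v,c),\\
r_v^{-1}r_{v+e}&=E(e,\bar uv,u)\qquad\textup{if }Q(v)=1.
\end{split}
\end{equation}
A {\it hyperbolic pair} is a pair $e,e'$ with $Q(e)=Q(e')=0$ and
$\la e,e'\ra=1$. Fix a distinguished basis as in theorem \ref{t2.1} (b), and
put
$$e:=v_\alpha-v_\beta,\qquad \delta:=uv_\gamma,\qquad e':=\delta-e,
\qquad U:=Re+Re'.$$
By \eqref{3.2}, $e,e'$ is a hyperbolic pair, and
$v_1,\dots,v_l\in U^\perp$. The Gram determinant of $v_1,\dots,v_j$ is
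\begin{equation}\label{4.3}
1+u+\dots+u^j.
\end{equation}
For a unit $x$, let $h(x)$ be the isometry with $e\mapsto xe$ and
$e'\mapsto\bar x^{-1}e'$. Let $\sigma$ be the isometry with $e\mapsto-e'$ and
$e'\mapsto-ue$. Both are the identity on $U^\perp$. Then
\begin{equation}\label{4.4}
\sigma=r_\delta\,E(e,0,u-1),\qquad\sigma^2=h(u).
\end{equation}

\begin{lemma}\label{t4.2}
$\Gamma$ contains $\sigma$, and it contains $E(e,v,c)$ and $E(e',v,c)$ for
all $v\in\sum_{i\leq l}Rv_i$ and $c\in Q(v)$.
\end{lemma}

{\bf Proof:}
One calculates $r_{v_\alpha}^{-1}(v_1)=v_1+v_\alpha$ and
$r_{v_\beta}^{-1}(v_1+v_\alpha)=v_1+e$. So $r_{v_1+e}$ and
$E(e,\bar uv_1,u)$ are in $\Gamma$. The $v\in U^\perp$ with
$E(e,v,c)\in\Gamma$ for some $c\in Q(v)$ form an additive group which is
stable under $r_{v_1},\dots,r_{v_l}$. It contains $Rv_1$, because
$r_{v_1}(v_1)=-uv_1$, and then it contains all $Rv_i$ with $i\leq l$.
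Commutators of the transformations for $Rv_1$ and $Rv_2$ give all
$E(e,0,\lambda)$ with $\lambda\in\Lambda$. Now $r_\delta=r_{v_\gamma}$ and
\eqref{4.4} show $\sigma\in\Gamma$. Conjugation with $\sigma$ gives the
transformations $E(e',v,c)$. \hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t4.1}:}
Fix $m$ with $V:=V_m\neq0$. Put $K:=K_m$ and $k:=K\cap\R$. Elements of $H$
are replaced by their projections to $V$. Let $\Gamma_m$ consist of the
elements of $\Gamma$ which have determinant 1 on $V$ and are trivial on the
other summands. The determinants of elements of $G_\Z$ are roots of unity.
So it suffices to show that $\Gamma_m$ is arithmetic.

If $m=1$, the projection of $\Gamma$ to $O(V)$ is arithmetic by \eqref{3.2}
and theorem \ref{t2.1} (c). Its normal subgroup $\Gamma_1$ is infinite by
lemma \ref{t4.2}. Theorem \ref{t2.2} (b) applies.

Now let $m\geq2$. For an isotropic $x\in V-\{0\}$, let $V(x)$ be the set of
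$v\in x^\perp$ with the following property: for every $y\in K$ there are an
integer $j>0$ and a $c$ with $E(x,jyv,c)\in\Gamma_m$. This is a $K$-subspace,
and $V(\psi x)=\psi V(x)$ for $\psi\in\Gamma$. For $x=e$ it is enough to test
$y=1$, because $h(u)\in\Gamma$ and $K=\Q[u]$. By lemma \ref{t4.2}, $V(e)$
contains $e,v_1,\dots,v_l$. We will show that $V(e)=e^\perp$ and that the real
rank is $\geq2$. Then theorem \ref{t2.2} (a), applied to the stabilizers of
$Ke$ and $Ke'=\sigma(Ke)$, finishes the proof.

$\Gamma$ acts irreducibly on $V$. Indeed, a nonzero invariant subspace is not
orthogonal to the whole distinguished basis. So it contains one member, and
then all members, as the diagram is connected. Let $\Delta$ be the set of
those $\Gamma$-translates $a$ of vanishing cycles of $g$ which satisfy
$\la e,a\ra\neq0$ in $K$. A generator $r_v$ of $\Gamma$ preserves the span of
$\Delta$, since either $v\in\Delta$ or $r_v(e)=e$. So $\Delta$ spans $V$.
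It remains to show $\pr(a)\in V(e)$ for $a\in\Delta$, where $\pr$ is the
projection to $U^\perp$.

{\bf The case $k\neq\Q$:}
The real rank is $\geq[k:\Q]\geq2$. The vector
$x:=r_a(e)=e-\la e,a\ra a$ is isotropic with $\la e,x\ra\neq0$. The group
$\Gamma_m$ contains arithmetic groups of transvections along $e$ and along
$x$. By theorem \ref{t2.2} (a), it meets $SU(Ke+Kx)\cong SL(2,k)$ in an
arithmetic group. So for some unit $\eta\in k$ of infinite order it contains
the element $h_x$ of $SU(Ke+Kx)$ with $e\mapsto\eta e$ and
$x\mapsto\eta^{-1}x$. The same holds for $e'$ instead of $x$, and after taking
powers it holds with the same $\eta$. For $z\in U^\perp$
$$h_x(z)=z+(\eta-1)\frac{\la z,x\ra}{\la e,x\ra}\,e.$$
Therefore $h_{e'}^{-1}h_x=E(e,y\pr(a),c)$ with $y\neq0$, and
$\pr(a)\in V(e)$.

{\bf The case $k=\Q$:}
Then $m\in\{2,3,4,6\}$, and $m=6$ requires $3\mid d$. So $m\leq l$ by
\eqref{4.1}. By \eqref{4.3}, the span of $v_1,\dots,v_m$ is nondegenerate and
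contains a degenerate hyperplane. So it contains a hyperbolic pair $e_2,e_2'$,
and the real rank is $\geq2$. Let $W$ be the span of $e,e',e_2,e_2'$. By
theorem \ref{t2.2} (a), $\Gamma_m$ contains an arithmetic subgroup of $SU(W)$
respectively $Sp(W)$. Hence $V(x)\supset x^\perp\cap W$ for every isotropic
$x\in W-\{0\}$.

Choose $x\in e_2+Ke$ orthogonal to $a$. Then $r_a$ preserves $V(x)$, which
contains $e$. So $a\in V(x)$, and the projection $a_0$ of $a$ to $W^\perp$ is
in $V(x)$, too. An element $E(x,ja_0,c)\in\Gamma_m$ fixes $e$, so it preserves
$V(e)$. It maps $e_2'$ into $e_2'+uja_0+Kx$. Thus $a_0\in V(e)$ and
$\pr(a)\in V(e)$. \hfill$\Box$

\section{The group $\Gamma$, prime by prime}\label{c5}

\noindent
Enlarge $F$ to a unimodular quadratic module
$P:=F\oplus\bigoplus_iRv_i^*$. Here $v_i$ runs through a basis of $Ml(g)$,
the form $L^+_g$ is extended by $L^+_g(v_i,v_j^*)=\delta_{ij}$ and
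$L^+_g(v_j^*,\cdot)=0$, and $\la\,,\ra$ and $Q$ are derived from it as in
section \ref{c3}. An isometry $\www\psi$ of $P$ satisfies
$(\www\psi-\id)P\subset F$ if and only if it fixes $F^\perp$ pointwise. In that
case it acts on $H=F/(F\cap F^\perp)$. Let $G^0\subset G_\Z$ be the group of
the automorphisms which arise in this way. It is defined by the Seifert form
of $g$ alone.

\begin{theorem}\label{t5.1}
Under assumption \eqref{4.1},
$\ \Gamma=\{\psi\in G^0\,|\,\theta(\psi)=1\}$.
\end{theorem}

The proof occupies the rest of the section. The ring $R\otimes\Z_p$ is a
product of local rings. A {\it block} $A$ is a factor which is stable under
the involution, or the product of two factors which are exchanged by it.
So $R\otimes\widehat\Z$ is the product of all blocks. An index $A$ denotes the
tensor product with $A$, and $\Lambda_A:=\{x-u\bar x\,|\,x\in A\}$.

\begin{lemma}\label{t5.2}
For every block $A$, the module $\sum_{i\leq4}Av_i$ contains a hyperbolic pair
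$e_2,e_2'$.
\end{lemma}

{\bf Proof:}
One of the determinants \eqref{4.3} for $j=3,4$ is a unit in $A$. Modulo the
radical $\mathfrak r$ of $A$ we obtain a nondegenerate hermitian, alternating
or quadratic space of rank $\geq3$ over a finite field or a product of two
finite fields. So there is a unimodular $x$ such that $Q(x)$ has a
representative $c\in\mathfrak r$. If $\la y,x\ra=1$, then
$Q(x-cy)=c\bar cQ(y)$. Iteration converges to a unimodular $e_2$ with
$Q(e_2)=0$. Choose $y$ with $\la e_2,y\ra=1$ and $c'\in Q(y)$, and put
$e_2':=y-c'e_2$. \hfill$\Box$

\bigskip
Put $U_2:=Ae_2+Ae_2'$. Consider a quadratic $A$-module $D$ and a submodule
$X=U_A\perp X'$ with $U_2\subset X'$. Let $E(X)$ be the group generated by the
$E(e,v,c)$ and $E(e',v,c)$ with $v\in X'$ and $c\in Q(v)$. It fixes $X^\perp$
pointwise, and $\sigma$ and all $h(x)$ normalize it. The elements
$E(e,ye_2',0)$ and $E(e',ye_2,0)$ generate a group $SL(2,A)$ which acts on
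$Ae+Ae_2$ and dually on $Ae'+Ae_2'$. Exchanging $e_2$ and $e_2'$ gives a second
group $SL(2,A)\subset E(X)$. The product of $\textup{diag}(y,y^{-1})$ in the
first group and $\textup{diag}(\bar y,\bar y^{-1})$ in the second shows
\begin{equation}\label{5.1}
h(y\bar y)\in E(X)\qquad\textup{for }y\in A^*.
\end{equation}
The next lemma is a version of Eichler's criterion and of Witt's theorem.

\begin{lemma}\label{t5.3}
Let $\varpi\in A-\{0\}$, with $\varpi=1$ if $A$ is not local. Let $x\in D$
satisfy $\la x,X\ra=\varpi A$.

(a) The $E(X)$-orbit of $x$ lies in $x+\varpi X$ and contains an $x_1$ with
$\la x_1,e\ra=\varpi$. If $\varpi=1$, it also contains an $x_2\perp U_A$ with
$\la x_2,e_2\ra=1$.

(b) Let $x'\in x+\varpi X$ satisfy $\la x',X\ra=\varpi A$. Then $x_1$ can be
chosen so that the orbit of $x'$ contains $x_1-\bar u\lambda\varpi e$ for some
$\lambda\in A$. If $\varpi\lambda\in\varpi\Lambda_A$, the two orbits coincide.
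This is the case if $\varpi=1$ and $Q(x')=Q(x)$.

(c) Let $D$ be free and unimodular, and let $Y$ be a free direct summand of
$(U_A\perp U_2)^\perp$. Every isometry $\psi$ of $D$ which fixes $Y$ pointwise
lies in $E(Y^\perp)\,\psi_0\,E(Y^\perp)$ for an isometry $\psi_0$ of $U_A$.
\end{lemma}

{\bf Proof:}
(a) The first claim is clear. For the second it suffices to find a $z$ in the
orbit of $e$ such that $\la x,z\ra$ generates $\varpi A$, since $SL(2,A)$ can
rescale $e$. Let $A$ be local. Up to units, $e,e',e_2,e_2'$ are in one orbit.
If none of them works, some $v\in X'$ has $\la x,v\ra A=\varpi A$, and
$z=E(e',v,c)(e)=e+v-\bar uce'$ works.

Let $A$ have two factors. Their residue fields are not $\F_2$. So some
$z=E(e',0,\lambda)(e)=e+\bar\lambda e'$ makes $\la x,z\ra$ a unit in each
factor in which $\la x,e\ra$ or $\la x,e'\ra$ is a unit. For each remaining
factor choose a $v\in X'$, supported in one factor, such that $\la x,v\ra$ is a
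unit there. Then $Q(v)=0$, and we apply $E(e',v,0)$ to $z$.

If $\varpi=1$, then $SL(2,A)$ moves $(\la x_1,e\ra,\la x_1,e_2\ra)$ to
$(0,1)$. A suitable $E(e,ye_2,0)$ then kills the product with $e'$.

(b) By (a) we may assume $\la x,e\ra=\la x',e\ra=\varpi$. Then
$x'-x\in\varpi(v+Ae)$ with $v\in X'$. Put $x_1:=E(e,v,c)(x)$. Then $x'$ has
the stated form. For $\lambda\in\Lambda_A$ one has
$E(e,0,\lambda)(x_1)=x_1-\bar u\lambda\varpi e$. If $\varpi=1$, then
$Q(x')=Q(x_1)-\lambda$.

(c) Extend a basis of $Y$ to a basis $y_1,\dots,y_s$ of
$(U_A\perp U_2)^\perp$. Suppose that $\psi$ fixes $y_1,\dots,y_{j-1}$. Part (b)
applies to $y_j$ and $\psi y_j$ with $X=\{y_1,\dots,y_{j-1}\}^\perp$ and
$\varpi=1$. So we can arrange successively that $\psi$ fixes all $y_j$, and
then also $e$. The proof of (b) for $x=\bar ue'$ uses only transformations
$E(e,\cdot,\cdot)$, so we can also arrange that $\psi$ fixes $e'$. Now $\psi$
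acts only on $U_2$. An element of $SL(2,A)$ exchanges $U_2$ and $U_A$.
\hfill$\Box$

\bigskip
Let $\www G$ be the product of the spin group of $V_1$, the symplectic group
of $V_2$ and the special unitary groups of the other $V_m$, considered over
$\Q$. Let $\pi:\www G\to GL(H_\Q)$ be the natural map. Put
$\www\Gamma:=\www G(\Q)\cap\pi^{-1}(\Gamma)$, and let $\www\KK$ be its closure
in the group of finite adelic points. The group $\KK:=\pi(\www\KK)$ is a closed
normal subgroup of the closure of $\Gamma$ in $\prod_A\Aut(H_A)$. Let $E_A$ be
the image of $E(F_A)$ in the factor $\Aut(H_A)$.

\begin{lemma}\label{t5.4}
(a) $\KK\cap\pi(\www G(\Q))\subset\Gamma$.

(b) $E_A\subset\KK$ for every block $A$.
\end{lemma}

{\bf Proof:}
(a) Theorem \ref{t4.1} and theorem \ref{t2.2} (c) give
$\www\KK\cap\www G(\Q)=\www\Gamma$. So it suffices to show that $\www\KK$
contains the adelic kernel of $\pi$. This kernel is trivial if $V_1=0$ and is
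$\prod_p\{\pm1\}$ otherwise. Unipotent elements have unique unipotent lifts.
By lemma \ref{t4.2} and continuity, $\www\KK$ contains the lifts of
$E(e,v,c)$ and $E(e',v,c)$ for $v\in\sum_{i\leq l}Av_i$ and $c\in Q(v)$.
Take the block $A$ over $p$ which has a homomorphism to $\Z_p$ with
$u\mapsto1$. Both groups $SL(2,A)$ lift to $\www\KK$. The two lifts of $-1$
have the same image under $\pi$. They are different, because on $V_1$ the two
groups are the two factors of the spin group $SL(2)\times SL(2)$ of
$U\perp U_2$. Their quotient is the kernel element at $p$.

(b) Let $X'$ be the set of $v\in U_A^\perp\subset F_A$ such that $E(e,v,c)$
acts as an element of $\KK$ for all $c\in Q(v)$. It is a closed subgroup which
contains $\sum_{i\leq l}Av_i$. Conjugation with $h(u)$ shows that it is an
$A$-module. Put $X:=U_A\perp X'$. Conjugation with $\sigma$ shows that $E(X)$
acts through $\KK$.

Let $v$ be a member of the distinguished basis with $\la v,X\ra=A$. By lemma
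\ref{t5.3} (a), some $\psi\in E(X)$ satisfies $\psi v\perp U_A$ and
$\la\psi v,e_2\ra=1$. The element $\psi r_v\psi^{-1}$ normalizes $\KK$ and
fixes $U_A$, so it preserves $X'$. It maps $e_2$ to $e_2-u\,\psi v$. Hence
$\psi v\in X'$ and $v\in X$. Theorem \ref{t2.1} (a) now gives $X=F_A$.
\hfill$\Box$

\begin{proposition}\label{t5.5}
Let $\psi\in G_\Z$ with $\theta(\psi)=1$. Suppose that for every block $A$
there is an isometry $\psi_0$ of $U_A$ with $\psi_A\in E_A\psi_0E_A$. Then
$\psi\in\Gamma$.
\end{proposition}

{\bf Proof:}
The determinants of $\psi$ on the spaces $V_m$ form an element $y\in R_\Q$
with $y\bar y=1$. By assumption it is integral at every block, so $y\in R$.
The squares of its coefficients have sum 1, so $y=\pm(-u)^j$. If $(-u)^d=1$,
then $V_2\neq0$, and the determinant 1 on $V_2$ forces the sign $+$.
If $(-u)^d=-1$, the sign can be absorbed in $j$. We multiply $\psi$ with
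$r_\delta^{-j}$, which keeps the assumptions by \eqref{4.4}. So we may assume
$\det\psi=1$. By lemma \ref{t5.4} it suffices to show that $\psi$ has trivial
spinor norm on $V_1$ and that $\psi_0\in\KK$ for each block.

{\bf The case where $\Lambda_A$ contains a unit $\lambda_0$:}
Write $\psi_0e=ae+be'$ and $\psi_0e'=ce+a'e'$. Comparing the inverse matrix
with the adjoint gives $a=\bar a$, $a'=\bar a'$, $c=-u\bar c$ and
$ub=-\bar b$. So in the basis $\lambda_0e,e'$ the matrix of $\psi_0$ lies in
$SL(2,A^+)$, where $A^+$ is the fixed ring of the involution. This ring is
local, so the matrix is a product of elementary matrices. These have the form
$E(e,0,\lambda)$ or $E(e',0,\lambda)$ with $\lambda\in\Lambda_A$. Thus
$\psi_0\in E_A$.

\medskip
In all other cases $A$ is local and $1-u$ lies in its maximal ideal. One of the
coefficients in $\psi_0e=ae+be'$ is a unit. After composing with
$\sigma^{-1}$ if necessary, it is $a$. From $Q(\psi_0e)=0$ we get
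$\oooo{b/a}\in\Lambda_A$, so some $E(e',0,\lambda)$ removes $b$. What remains
is $h(a)E(e,0,\lambda')$ with $\lambda'\in\Lambda_A$. Therefore
\begin{equation}\label{5.2}
\psi_0\in E_A\,\sigma^jh(x)\qquad\textup{with }j\in\{0,1\},\ x\in A^*.
\end{equation}
The same reduction, applied to $E(e,0,-\lambda)E(e',0,\lambda')$, shows
\begin{equation}\label{5.3}
h(1+\lambda\bar\lambda')\in E_A\qquad\textup{for }\lambda,\lambda'\in\Lambda_A.
\end{equation}
If $(-u)^d=1$, then $r_\delta^d$ is a transvection on $V_2$ and trivial on the
other summands. Its 2-adic component is a limit of its powers and is supported
in one block. With \eqref{4.4} this gives
\begin{equation}\label{5.4}
\sigma_A^d\in\KK\qquad\textup{if }p=2\textup{ and }(-u)^d=1.
\end{equation}

{\bf The case $u^d=-1$:}
Here $V_1=0$, $d$ is odd, $A=\Z_2$, $u=-1$ and $\Lambda_A=2\Z_2$. By
\eqref{5.3} and $\sigma^2=h(-1)$, we have
$\psi_0\in E_A\la\sigma\ra$. As $\sigma$ has order 4, \eqref{5.4} shows
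$\psi_0\in\KK$.

{\bf The case $u^d=1$:}
Here $A=\Z_p[u]/(u^{p^s}-1)$, where $p^s$ is the $p$-part of $d$. There is one
such block for every prime. The determinant $(-u)^jx/\bar x$ is 1. Putting
$u=1$ shows $j=0$, and then $x\in A^+$. Let $x_1\in\Z_p^*$ be the value of $x$
at $u=1$. It is the spinor norm of $\psi$ on $V_1\otimes\Q_p$. So the spinor
norm of $\psi$ on $V_1$ has even valuation at every prime. It is positive, so it
is trivial. Hence $x_1$ is a square, and by \eqref{5.1} we may assume $x_1=1$.

Put $\mathfrak q:=(1-u)(1-\bar u)A^+$. By \eqref{5.3},
$h(1+\mathfrak q)\subset E_A$. The $\Z_p$-module $A^+$ is spanned by $1$, the
elements $u^i+u^{-i}\in2+\mathfrak q$ and, if $p=2$ and $d$ is even, the element
$w:=u^{d/2}$, which satisfies $2w\in2+\mathfrak q$. So $x\in1+\mathfrak q$ or
$x\in w(1+\mathfrak q)$. Finally $h(w)=\sigma_A^d\in\KK$ by \eqref{5.4}.
\hfill$\Box$

\bigskip
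{\bf Proof of theorem \ref{t5.1}:}
The generators of $\Gamma$ lie in $G^0\cap\ker\theta$. Conversely, apply lemma
\ref{t5.3} (c) with $D=P_A$ and $Y=F_A^\perp$. It shows that every element of
$G^0\cap\ker\theta$ satisfies the assumptions of proposition \ref{t5.5}.
\hfill$\Box$

\section{$G^{mar}$ and $M_\mu^{mar}$ for the homogeneous
singularities}\label{c6}

\noindent
The homogeneous singularities of degree $d$ in $n+1$ variables lie in one
$\mu$-homotopy class. So from now on $g=x_1^d+\dots+x_n^d$ with $n\geq2$ and
$d\geq3$. Then $H=\Z[t_0,\dots,t_n]/(N(t_0),\dots,N(t_n))$ and
$t=t_0\cdots t_n$. The monomials are Pham's vanishing cycles \cite{Ph}.

\begin{lemma}\label{t6.1}
(a) $G^{smar}=\Gamma$.

(b) Assumption \eqref{4.1} holds unless $(n,d)$ is $(2,3)$, $(3,3)$, $(4,3)$
or $(2,4)$.
\end{lemma}

{\bf Proof:}
(a) A germ of multiplicity $\geq d$ has $\mu\geq(d-1)^{n+1}$, with equality
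exactly if its part of degree $d$ has an isolated singularity. By \cite{Gr},
$\mu$-constant deformations of such germs have constant multiplicity. So these
germs form the whole $\mu$-homotopy class. The homotopy $s^{-d}f(sx)$ shows that
$G^{smar}$ is the monodromy group of the space $\mathcal U$ of nonsingular forms
of degree $d$.

Project $\mathcal U$ to the vector space of forms modulo $\C x_0^d$. This map
is smooth. The discriminant is irreducible and not a union of fibers, so the
image misses only a set of codimension $\geq2$. By \cite[lemma 1.5]{No},
$\pi_1(\mathcal U)$ is generated by loops in a general fiber. This is a line
minus $(d-1)^n$ points, and the line \eqref{3.4} is such a fiber. Its loops give
generators of $\Gamma$.

(b) If $d\geq7$, add small multiples of $x_1^3+x_2^7+x_3^2+\dots+x_n^2$ to $g$.
If $d=5$, use $x_1^3x_2+x_3^2+\dots+x_n^2$. In the other cases we can reduce $n$
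by adding squares. A polynomial $\Phi$ of degree $d$ gives the deformation
$s^d\Phi(x/s)$ of its leading form. For $(n,d)=(2,6),(3,4),(5,3)$ take
\begin{eqnarray*}
\Phi_1&=&(y-x^2)^3+xy^3+y^6,\\
\Phi_2&=&x^3y+y^4+w^2+2w(y^2+y^3)+c_1w^4+c_2x^4,\\
\Phi_3&=&x^3+v(z-y^2)+w^2+2w(z^2+yz)+z^3+c_1v^3+c_2w^3.
\end{eqnarray*}
For general $c_1,c_2$ the leading forms are nonsingular, by Bertini's theorem
and a look at the base locus. $\Phi_1$ has an $E_{12}$ point with principal part
$(y-x^2)^3+x^7$. $\Phi_2$ has a $Z_{11}$ point with principal part
$(w+y^2+y^3)^2+x^3y-2y^5$. In $\Phi_3$ the variables $v,z,w$ split off. On their
critical curve $v=O(y^4)$ and $w=O(y^3)$, and the residual function is
$x^3-2y^7+O(y^8)$, of type $E_{12}$. \hfill$\Box$

\bigskip
Put $(\varpi,\varpi'):=(N,1-t)$ for odd $n$ and $(\varpi,\varpi'):=(1-t,N)$ for
even $n$.

\begin{lemma}\label{t6.2}
(a) $H\cong R^k\oplus R/\varpi'R$ for some $k$. For even $n$, the form
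$\la\,,\ra$ at $t=1$ is unimodular and alternating on
$\oooo H:=H/\ker N\cong\Z^k$, and $k=2b$.

(b) Each $\psi\in G_\Z$ acts on $\ker\varpi'/\varpi H\cong\Z/d$ by a sign
$\varepsilon(\psi)=\pm1$. One has $\varepsilon(\Gamma)=1$,
$\varepsilon(-\id)=-1$ and $\theta(-\id)=1$.

(c) $Q$ descends to $H$. If $(n+1)d$ is even, every $\psi\in G_\Z$ respects
$Q$. If $(n+1)d$ is odd, $q(a):=Q(a)|_{t=1}\bmod2$ is a quadratic form on
$\oooo H/2\oooo H=H/(2,1-t)H$, and $\psi$ respects $Q$ if and only if it
respects $q$.

(d) If $(n+1)d$ is odd, $G_\Z\to Sp(\oooo H/2\oooo H)$ is surjective, and
$(-1)^{\textup{Arf}(q)}$ is the Jacobi symbol $(\frac2d)$.
\end{lemma}

{\bf Proof:}
(a) $H$ is the $(n+1)$-st tensor power over $\Z$ of $I:=R/NR\cong(1-t)R$. The
module $R\otimes I$ is free with basis $1\otimes t^j$, $0\leq j\leq d-2$, and
$I\otimes I$ is the kernel of the augmentation $R\otimes I\to I$. Subtracting
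$t^j(1\otimes1)$ from the basis elements with $j\geq1$ shows
$I\otimes I\cong\Z\oplus R^{d-2}$. Induction gives the first claim. For even
$n$, every linear form on $\oooo H$ comes from $\Hom_R(H,R)$, which gives the
second.

(b) $\psi$ acts on $H/\varpi'H\cong(R/\varpi')^{k+1}$ and on
$H/\ker\varpi'\cong(R/\varpi)^k$. Its action on $\Z/d=R/(\varpi,\varpi')$ is the
quotient of the two determinants. They lie in $\Z$ or $R/N$ and satisfy
$x\bar x=1$. For $x\in R/N$, the element $y=(1-t)x\in R$ satisfies
$y\bar y=2-t-\bar t$. So $y$ is a difference of two consecutive powers of $t$,
and $x=\pm t^j$. Hence $\varepsilon(\psi)=\pm1$. Reflections have
$\varepsilon=1$, because $\la\ker\varpi',H\ra\subset\varpi R$.

The group $T:=\la t_0,\dots,t_n\ra\cong(\Z/d)^{n+1}$ acts on $V_1\otimes\C$ by
pairwise different characters. Each pair of conjugate characters gives a definite
real plane. The only possible real character is $(-1,\dots,-1)$, and by
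\eqref{3.1} the form is positive on it. So the negative index of $V_1$ is even,
and $\theta(-\id)=1$.

(c) Pull $\la\,,\ra$ back to the free $R$-module $\Z[T]$, and define $Q$ there
by \eqref{3.3} and $Q=1$ on $T$. The kernel of $\Z[T]\to H$ lies in the radical.
It is spanned by the sums $\sum_{j\in\Z/d}a_j$ with $a_j=t_i^ja_0$ and
$a_0\in T$. By \eqref{3.1}, $\la a_{j+1},a_j\ra=-1$, and elements $a_j$ which are
not neighbours are orthogonal. So $Q(\sum a_j)=d-d=0$, and $Q$ descends to $H$.
It agrees with the form on $F$ on Pham's basis of $Ml(g)$.

The map $x\mapsto-u\bar x$ sends $t^j$ to $(-1)^nt^{-1-j}$. Therefore
\begin{equation}\label{6.1}
\{x\,|\,x+u\bar x=0\}/\Lambda=
\begin{cases}0&\textup{if }(n+1)d\textup{ is even},\\
(\Z/2)\cdot t^{(d-1)/2}&\textup{if }(n+1)d\textup{ is odd}.\end{cases}
\end{equation}
So $Q(a)$ is determined by $\la a,a\ra$ in the first case, and by $\la a,a\ra$
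and $q(a)$ in the second.

(d) For $a\in H$ the map $x\mapsto x+N\la x,a\ra a$ is in $G_\Z$. On
$\oooo H/2\oooo H$ it is the transvection along $a$. This gives the surjectivity.

The value of the Arf invariant is known \cite{Wo}; here is a short proof.
Over $\oooo\F_2$ the characters of $T$ on $\oooo H/2\oooo H$ form the set
$\mathcal X$ of $(k_0,\dots,k_n)\in(\Z/d-\{0\})^{n+1}$ with sum 0, each with
multiplicity one. The irreducible summands over $\F_2$ correspond to the orbits
of the doubling map on $\mathcal X$. Those which are not self-dual come in pairs
with Arf invariant 0. A self-dual summand has even dimension, and $q$ is the trace
of a multiple of a norm form on it, with Arf invariant 1. So
$(-1)^{\textup{Arf}(q)}$ is the sign of the doubling map on $\mathcal X$. By
Zolotarev's lemma its sign on $(\Z/d)^j$ is $(\frac2d)^j$. Inclusion and exclusion
give $(\frac2d)$ to the power $\sum(|J|-1)$, where $J$ runs through the nonempty
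subsets of $\{0,\dots,n\}$. This sum is $(n+1)2^n-2^{n+1}+1$, which is odd.
\hfill$\Box$

\begin{theorem}\label{t6.3}
For all $n\geq2$ and $d\geq3$
$$G^{smar}=\{\psi\in G_\Z\,|\,\varepsilon(\psi)=\theta(\psi)=1,\
Q\circ\psi=Q\}.$$
\end{theorem}

{\bf Proof:}
The inclusion $\subset$ follows from the lemmas \ref{t6.1} (a) and \ref{t6.2}.
For $(n,d)=(2,3)$, equality follows from $G^{mar}=G_\Z$
\cite[theorem 6.1]{GH17}. The cases $(3,3)$, $(2,4)$ and $(4,3)$ are postponed to
section \ref{c7}. In the other cases \eqref{4.1} holds. We verify the assumption
of proposition \ref{t5.5} for an element $\psi$ of the right hand side and a block
$A$. If $H_A$ is free, lemma \ref{t5.3} (c) with $D=H_A$ and $Y=0$ does this.

Otherwise $p\mid d$, and $A$ is the local factor whose maximal ideal contains
$1-t$ and $N$. By lemma \ref{t6.2} (a) and the Krull--Schmidt theorem,
$(U_A\perp U_2)^\perp$ is the direct sum of a free module and $A/\varpi'A$. All
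products with the second summand lie in $\varpi A$. As $H_A$ is self-dual, the
free summand is unimodular. So
$$H_A=D\perp A\kappa,\qquad A\kappa\cong A/\varpi'A,\qquad
\la\kappa,H_A\ra=\varpi A,$$
where $D=\kappa^\perp$ is free and unimodular and contains $U_A\perp U_2$.

From $\varepsilon(\psi)=1$ we get $\psi\kappa\in\kappa+\varpi H_A$. Apply lemma
\ref{t5.3} (b) to $\kappa$ and $\psi\kappa$ with $X=H_A$. The equation
$\la\psi\kappa,\psi\kappa\ra=\la\kappa,\kappa\ra$ gives
$\varpi\bar\varpi(\lambda+u\bar\lambda)=0$. The ring $A$ is reduced and
$\bar\varpi A=\varpi A$, so $\varpi(\lambda+u\bar\lambda)=0$.

If $n$ is odd, this says that $\lambda$ vanishes at $t=1$, so $\varpi\lambda=0$.
If $n$ is even, then $\lambda+u\bar\lambda$ lies in $NA$ and vanishes at $t=1$, so
it is 0. Then $\lambda\in\Lambda_A$, by division by 2 if $p$ is odd, and by
\eqref{6.1} if $p=2$. In all cases $\kappa$ and $\psi\kappa$ are in one
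$E_A$-orbit. So we may assume $\psi\kappa=\kappa$. Now lemma \ref{t5.3} (c) applies
to $D$. \hfill$\Box$

\bigskip
{\bf Proof of theorem \ref{t1.2}:}
Theorem \ref{t6.3} and lemma \ref{t6.2} (b), (c) give $G^{mar}=\ker\theta$ if
$(n+1)d$ is even. If $(n+1)d$ is odd, then $V_1=0$, and they give
$G^{mar}=\Stab_{G_\Z}(q)$.

In the even case with \eqref{4.1}, $\theta(h(-1))=-1$, so the index is 2. For
$(n,d)=(3,3)$ and $(2,4)$, the singularity $g$ is $\www E_6$ respectively
$\www E_7$. Then $V_1$ is positive definite and $\theta=1$. In the odd case, lemma
\ref{t6.2} (d) shows that the orbit of $q$ consists of all quadratic forms with the
same bilinear form and the same Arf invariant. Their number is
$2^{b-1}(2^b+(\frac2d))$. \hfill$\Box$

\section{The cones over cubic surfaces, plane quartics and cubic
threefolds}\label{c7}

\noindent
This section proves theorem \ref{t6.3} for $(n,d)=(3,3),(2,4),(4,3)$.
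By lemma \ref{t6.2}, we have to show $G^{mar}=G_\Z$ in the first two cases and
$G^{mar}=\Stab_{G_\Z}(q)$ in the third. One factor of $\www G$ has real rank one
here. For that factor, known uniformizations replace theorem \ref{t2.2}.

The lattice $H/\ker(1-t)$ with its intersection form is the primitive homology of
the cyclic cover $\{f=z^d\}\subset\P^{n+1}$. Let $H'$ be this lattice if $d=3$, and
the kernel of $1+t^2$ in it if $d=4$. Let $G'$ be the group of isometries of $H'$
which commute with $t$, and let $\rho:G_\Z\to G'$ be the natural map.

\begin{theorem}\label{t7.1}
(a) \cite{ACT02,Ko,ACT11} In each of the three cases the period map of the cyclic
covers identifies the moduli space of smooth hypersurfaces with a Zariski open
subset of the quotient of a complex ball by $G'$.

(b) \cite{Be} The image of $G^{smar}$ in $Sp(\oooo H)$ is the whole group for
$(n,d)=(2,4)$. It is the stabilizer $\Theta$ of $q$ for $(n,d)=(4,3)$.
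\end{theorem}

In (b), $\oooo H$ is $Ml(g)$ modulo its radical, which is the middle homology of
the projective hypersurface. Beauville's quadratic form is $q$, as both take the
value 1 on vanishing cycles. The period map in (a) lifts to the quotient of the ball
by the monodromy group. So this group and the scalars $\pm t^j$ generate $G'$, that
is, $\rho(G^{mar})=G'$. It remains to study an element $\psi\in\ker\rho$.

{\bf The case $(3,3)$:}
The projection of $H$ to $V_1$ is the root lattice $E_6$. The image of $\psi-\id$ is
killed by $1-t$. So its products with $H$ lie in $NR$, and it projects into
$3E_6^*$. Nonzero vectors of $3E_6^*$ have norm $\geq12$, and a difference of two
roots has norm $\leq8$. So $\psi$ fixes all roots, and $\psi=\id$.

{\bf The case $(2,4)$:}
The projection of $H$ to $V_1$ is the root lattice $E_7$. The image of $\psi-\id$
has products with $H$ in $(1+t^2)R$. So $\psi$ is trivial on $E_7/2E_7^*$, and hence
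$\psi=\pm\id$ on $V_1$. After multiplying with $-t^2\in G^{mar}$ if necessary, $\psi$
acts only on $V_2$. Then $(\psi-\id)H\subset\ker(1-t)=NH$, so
$\psi\in\Gamma(4)\subset Sp(\oooo H)$. For a vanishing cycle $v$, the element $r_v^4$
acts only on $V_2$, as the fourth power of a transvection along a primitive vector.
By the theorems \ref{t7.1} (b) and \ref{t2.3}, its conjugates in $G^{smar}$ generate
$\Gamma(4)$.

{\bf The case $(4,3)$:}
As before, $\ker\rho$ acts only on $V_2$ and lies in $\Gamma(3)\subset Sp(\oooo H)$.
We have to show that $\Gamma':=\ker\rho\cap G^{smar}$ contains $\Gamma(3)\cap\Theta$.
The group $\Gamma'$ is normal in $\Theta$. It contains $r_v^3=\tau^3$, where $\tau$ is
the transvection induced by $r_v$. By theorem \ref{t2.2} (b) and (c), $\Gamma'$ is a
congruence subgroup, so it suffices to compare closures in $\prod_pSp(10,\Z_p)$.

The closure of $\Theta$ is the product of its $p$-adic closures $\Theta_p$, and
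$\Theta_p=Sp(10,\Z_p)$ for odd $p$. The closure of $\Gamma'$ contains each $p$-adic
component of $\tau^3$, and for $p\neq3$ also that of $\tau$. The conjugates of $\tau$
generate $\Theta$. So this closure contains $\Theta_p$ for $p\neq3$. By theorem
\ref{t2.3} it contains the subgroup of level 3 of $\Theta_3$. Thus
$\Gamma'=\Gamma(3)\cap\Theta$. \hfill$\Box$

\end{document}
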